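\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pr}[1]{\langle #1 \rangle}

\title[A short proof of Manin's conjecture for a quartic surface]
{A short proof of Manin's conjecture for a quartic del Pezzo surface
with $\mathbf{A}_3$ singularity and four lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 14G05}

\begin{document}

\begin{abstract}
Le Boudec proved Manin's conjecture, with Peyre's constant and a relative error
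$O(1/\log(B))$, for a split quartic del Pezzo surface of type $\mathbf{A}_3$
with four lines. We give a short elementary proof of this theorem. The universal
torsor is replaced by one greatest common divisor, and a single
inclusion-exclusion reduces the main term to sums with no arithmetic weight.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT} predicts how many rational points of bounded height
a singular del Pezzo surface should have. Take such a surface
$V \subset \mathbb{P}^n$ over $\Q$, in its anticanonical embedding, and call $U$
the complement of its lines. The height of a point with coprime integer
coordinates $x_0, \dots, x_n$ is $H(x) = \max_i |x_i|$, and the quantity to be
estimated is
\[
N_{U,H}(B) = \# \{ x \in U(\Q),\ H(x) \leq B \}.
\]
The prediction is that $N_{U,H}(B) \sim c_{V,H} B \log(B)^{\rho-1}$. Here $\rho$
is the Picard rank of the minimal desingularization $\widetilde{V}$, and
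$c_{V,H}$ is the constant defined by Peyre \cite{Peyre}.

In degree four, three methods have been successful. Harmonic analysis settles the
toric surfaces, by work of Batyrev and Tschinkel \cite{BT}, and the equivariant
compactifications of $\mathbb{G}_a^2$, by work of Chambert-Loir and Tschinkel
\cite{CLT}. Universal torsors have been applied to split surfaces of types
$\mathbf{D}_4$ \cite{DT}, $\mathbf{A}_4$ \cite{BD},
$\mathbf{A}_1 + \mathbf{A}_3$ \cite{Der09}, $3\mathbf{A}_1$ and
$\mathbf{A}_1 + \mathbf{A}_2$ \cite{LB2}, among others. Fibrations in conics have
been used by la Bret\`eche and Browning for a smooth surface \cite{BB}, and by
Loughran for a surface of type $2\mathbf{A}_1$ \cite{Lou}.

This paper concerns the surface $V \subset \mathbb{P}^4$ with equations
\[
x_0 x_1 - x_2^2 = 0, \qquad (x_0 + x_1 + x_3) x_3 - x_2 x_4 = 0 .
\]
It is split, so $\rho = 6$. It has four lines and one singular point, which is of
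type $\mathbf{A}_3$. We give a simpler proof of the following result of
Le Boudec \cite{LB}.

\begin{theorem}
\label{main}
For $B \geq 3$, we have
\[
N_{U,H}(B) = c_{V,H} B \log(B)^5
\left( 1 + O \left( \frac{1}{\log(B)} \right) \right),
\]
where $c_{V,H}$ is Peyre's constant.
\end{theorem}

The proof in \cite{LB}, which is the only one we know of, lifts the points to a
universal torsor and counts the solutions of two equations in ten variables.
Three M\"obius inversions produce an arithmetic weight, which is then averaged in
three stages. The weight changes at each stage, and this requires four
preparatory lemmas and a separate treatment of the prime $2$. The last five
summations are taken from \cite[Lemma~8]{LB2}, and the volume of a polytope is
found by computer.

Two observations allow us to avoid this. First, $U$ is isomorphic to
$\mathbb{G}_m \times \mathbb{A}^1$. In these coordinates the height involves only
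one greatest common divisor, whose distribution can be read off prime by prime.
Second, the resulting density can be written as a function of seven variables
whose factor at $p$ depends only on which of them are divisible by $p$. One
inclusion-exclusion removes this function before any of the seven variables is
summed. What remains is a Riemann sum and a harmonic sum. The counting argument
is self-contained, and the literature is needed only to recognize the factor
$1/4320$ as Peyre's $\alpha(\widetilde{V})$.

Several ingredients are borrowed. Our coordinates come from a fibration in
conics, as in \cite{BB} and \cite{Lou}. Lemma~\ref{convolution} is the standard
convolution method. Salberger \cite{Sal} uses M\"obius inversion in all variables
at once for toric varieties, Derenthal \cite[Section~7]{Der09} studies functions
of the kind considered here, and Le Boudec applies the method to his last five
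variables. From \cite{LB} we also keep the order of summation, the bound
\eqref{size} and the polytope of Lemma~\ref{harmonic}. Our seven variables play
the role of $\eta_1, \dots, \eta_7$ in that paper.

Section~\ref{sec arith} contains two summation lemmas. We parametrize the
rational points in Section~\ref{sec param}, evaluate Peyre's constant in
Section~\ref{sec Peyre} and prove Theorem~\ref{main} in Section~\ref{sec proof}.
Throughout, $B \geq 3$, $L = \log(B)$, and all implied constants are absolute.

\section{Arithmetic functions}
\label{sec arith}

For $\nn \in \Z_{>0}^7$ and $p$ prime, put $\pr{\nn} = n_1 \cdots n_7$ and
$I_p(\nn) = \{ i,\ p \mid n_i \}$. We write $\kk \mid \nn$ if $k_i \mid n_i$ for
every $i$. The letters $I$ and $J$ stand for subsets of $\{1, \dots, 7\}$.

\begin{lemma}
\label{convolution}
Let $\theta(\nn) = \prod_p \theta_p(I_p(\nn))$, where $0 \leq \theta_p(I) \leq 1$,
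$\theta_p(\emptyset) = 1$ and $\theta_p(\{i\}) \geq 1 - 2/p$ for every $i$. Then
$\theta(\nn) = \sum_{\kk \mid \nn} \lambda(\kk)$ for a function $\lambda$
satisfying
\[
\sum_{\kk} \frac{|\lambda(\kk)|}{\pr{\kk}^{3/4}} \ll 1, \qquad
\sum_{\kk} \frac{\lambda(\kk)}{\pr{\kk}}
= \prod_p \sum_I \frac{\theta_p(I)}{p^{\# I}}
\left( 1 - \frac1p \right)^{7 - \# I}.
\]
\end{lemma}

\begin{proof}
Put $\lambda_p(J) = \sum_{I \subset J} (-1)^{\#J - \#I} \theta_p(I)$, so that
$\theta_p(I) = \sum_{J \subset I} \lambda_p(J)$ by inclusion-exclusion. Let
$\lambda(\kk) = \prod_p \lambda_p(I_p(\kk))$ if every $k_i$ is squarefree, and
$\lambda(\kk) = 0$ otherwise. Multiplying over $p$ gives
$\theta(\nn) = \sum_{\kk \mid \nn} \lambda(\kk)$. We have
$\lambda_p(\emptyset) = 1$, $|\lambda_p(\{i\})| \leq 2/p$ and
$|\lambda_p(J)| \leq 2^7$, so the first series is an Euler product with factors
$1 + O(p^{-3/2})$. The second has factors $\sum_J \lambda_p(J) p^{-\#J}$, which
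take the stated form on inserting the definition of $\lambda_p$ and summing over
$J \supset I$.
\end{proof}

\begin{lemma}
\label{harmonic}
For $K_0, K_1 \geq 1$, let $\mathcal{V}$ be the set of
$(a_2,a_3,b_2,b_3,u) \in \Z_{>0}^5$ such that
$K_0 a_2^2 a_3^3 b_3 u^2 \leq B$ and $K_1 b_2^2 b_3^3 a_3 u^2 \leq B$. Then
\[
\sum_{\mathcal{V}} \frac{1}{a_2 a_3 b_2 b_3 u}
= \frac{L^5}{2160} + O \left( L^4 \log(2 K_0 K_1) \right).
\]
\end{lemma}

\begin{proof}
Let $P$ be the polytope of those $y \in \R_{\geq 0}^5$ for which
\[
2y_1 + 3y_2 + y_4 + 2y_5 \leq 1, \qquad 2y_3 + 3y_4 + y_2 + 2y_5 \leq 1 .
\]
Cut $\R_{\geq 0}$ into consecutive intervals of lengths $1, 1/2, 1/3, \dots$. The
$n$-th interval lies in $[\log(n), \log(n) + 1]$. Products of five such intervals
tile $\R_{\geq 0}^5$, and our sum is the volume of the union of the tiles indexed
by $\mathcal{V}$. This union contains $\max\{0, L - \log(K_0K_1)\} P$ and is
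contained in $(L+8)P$. So it suffices to show that $\vol(P) = 1/2160$.

By symmetry, $\vol(P)$ is twice the volume of the part where
$\xi = y_2 - y_4 \geq 0$. With $c = 1 - 3\xi - 4y_4 - 2y_5$, the two inequalities
read $2y_1 \leq c$ and $2y_3 \leq c + 2\xi$. By Dirichlet's formula, the integral
of $c^i \xi^j$ over the simplex $\xi, y_4, y_5, c \geq 0$ is
$i! \, j! / (24 \cdot 3^j (i+j+3)!)$. Hence
\[
\vol(P) = \frac12 \iiint c (c + 2\xi) \D\xi \D y_4 \D y_5
= \frac{1 + 1/3}{24 \cdot 5!} = \frac{1}{2160}. \qedhere
\]
\end{proof}

\section{The parametrization}
\label{sec param}

The hyperplane $x_2 = 0$ meets $V$ in the set $x_0x_1 = (x_0+x_1+x_3)x_3 = 0$,
which is the union of the four lines. Thus $U$ is the chart $x_2 \neq 0$, and its
points are
\begin{equation}
\label{chart}
\left( r : r^{-1} : 1 : z : z(z + r + r^{-1}) \right),
\qquad (r,z) \in \mathbb{G}_m \times \mathbb{A}^1 .
\end{equation}
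The involution $(r,z) \mapsto (-r,-z)$ preserves the height, so we count the
rational points with $r > 0$ and double the result. Write $r = a/b$ and
$abz = v/u$ in lowest terms, with $a,b,u > 0$, and put
\[
Q = v \left( v + (a^2 + b^2) u \right).
\]
After multiplication by $a^2b^2u^2$, the point \eqref{chart} becomes
\[
\left( a^3 b u^2 : a b^3 u^2 : a^2 b^2 u^2 : abuv : Q \right).
\]
The first four coordinates have greatest common divisor $abu$, and $Q$ is coprime
to $u$ because $Q \equiv v^2 \pmod{u}$. So the greatest common divisor of all
five is $d = \gcd(ab,Q)$, and it is coprime to $u$. With $e = ab/d$, the coprime
coordinates of the point are $(ea^2u^2, eb^2u^2, eabu^2, euv, Q/d)$. The third is
the geometric mean of the first two, so it does not affect the height. This gives
the following description.

\begin{lemma}
\label{param}
The quantity $N_{U,H}(B)$ is twice the number of
$(a,b,d,e,u,v) \in \Z_{>0}^5 \times \Z$ such that
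\begin{gather}
\label{outer}
ab = de, \qquad \gcd(a,b) = \gcd(d,u) = 1, \\
\label{inner}
\gcd(u,v) = 1, \qquad \gcd(ab,Q) = d, \\
\label{height}
\max \left\{ ea^2u^2,\ eb^2u^2,\ eu|v|,\ |Q|/d \right\} \leq B .
\end{gather}
\end{lemma}

\section{Calculation of Peyre's constant}
\label{sec Peyre}

For the split surface $V$, the definition of the constant reduces to
\begin{equation}
\label{constant}
c_{V,H} = \alpha(\widetilde{V}) \, \omega_\infty
\prod_p \left( 1 - \frac1p \right)^6 \omega_p .
\end{equation}
A smooth split quartic del Pezzo surface has $\alpha = 1/180$
\cite[Theorem~4]{Der07}. For the minimal desingularization of a singular split
one, this value is divided by the order of the Weyl group of the root system
generated by the $(-2)$-curves \cite[Theorem~1.3]{DJT}. For $\mathbf{A}_3$ the
order is $24$, so
\begin{equation}
\label{alpha}
\alpha(\widetilde{V}) = \frac{1}{4320}.
\end{equation}

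The local densities can be computed on $U$, whose complement has measure zero,
using the Leray form \cite[Sections~2.2 and~5.2]{Peyre}. The Jacobian of the two
equations of $V$ with respect to $(x_1,x_4)$ is $-x_0x_2$, which equals $-r$ in
the chart \eqref{chart}. At a place $\nu$ with absolute value $|\cdot|$, we
therefore have
\[
\omega_\nu = \iint_{\Q_\nu^2} \frac{\D r \D z}{|r| \, h(r,z)}, \qquad
h(r,z) = \max \left\{ |r|, |r|^{-1}, |z|, |z(z + r + r^{-1})| \right\}.
\]

Let $\nu = p$. Each value of $|r|$ has mass $1 - 1/p$ for the measure
$\mathrm{d}r/|r|$. If $|r| = 1$, then $h = \max\{1,|z|^2\}$ and
$\int \mathrm{d}z/h = 1 + 1/p$. If $|r| = p^{\pm k}$ with $k \geq 1$, the
substitution $z = (r + r^{-1})y$ gives
\[
\int \frac{\D z}{h} = \int \frac{\D y}{\max\{1, p^k |y(y+1)|\}}
= \frac{1}{p^k} \left( 2 + (2k-1) \left( 1 - \frac1p \right) \right).
\]
Indeed, each of the discs $p\Z_p$ and $-1 + p\Z_p$ contributes
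$p^{-k}(1 + (k-1)(1-1/p))$, and the rest of $\Q_p$ contributes $p^{-k}(1-1/p)$.
Summing over $|r|$, we get
\begin{equation}
\label{omega p}
\omega_p = \left( 1 - \frac{1}{p^2} \right) + \frac4p
+ \frac2p \left( 1 + \frac1p \right) = 1 + \frac6p + \frac{1}{p^2}.
\end{equation}

For the real place, define
\[
G(s,t) = \meas \left\{ w \in [-1,1],\ |w(w + s^2 + t^2)| \leq st \right\}
\]
if $(s,t) \in (0,1]^2$, and $G(s,t) = 0$ otherwise. In $\omega_\infty$, restrict
to $r > 0$ at the cost of a factor $2$, and write
$1/h = \int_0^{1/h} \mathrm{d}y$. The substitution $(r,y,z) = (s/t, st, w/(st))$
turns $r^{-1} \D r \D y \D z$ into $2 (st)^{-1} \D s \D t \D w$, whence
\begin{equation}
\label{omega infty}
\omega_\infty = 4 \int_0^1 \int_0^1 \frac{G(s,t)}{st} \D s \D t .
\end{equation}

\section{Proof of the main theorem}
\label{sec proof}

\subsection{First steps of the proof}

We begin by summing over $v$. To state the result, write
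$\nn = (a_1,a_2,a_3,b_1,b_2,b_3,u) \in \Z_{>0}^7$ and set
\begin{gather*}
M_0(\nn) = a_1^2 a_2^2 a_3^3 b_3 u^2, \qquad
M_1(\nn) = b_1^2 b_2^2 b_3^3 a_3 u^2, \\
G_B(\nn) = G \left( \sqrt{M_0(\nn)/B}, \sqrt{M_1(\nn)/B} \right).
\end{gather*}
Regard the seven variables as the vertices of the tree with edges
\[
\{a_1,a_3\}, \quad \{a_2,a_3\}, \quad \{a_3,u\}, \quad
\{u,b_3\}, \quad \{b_3,b_1\}, \quad \{b_3,b_2\},
\]
and regard $I_p(\nn)$ as a set of vertices. Let
$\theta(\nn) = \prod_p \theta_p(I_p(\nn))$, where
\begin{equation}
\label{theta}
\theta_p(I) =
\begin{cases}
1 & \text{if $I$ is $\emptyset$, $\{a_1\}$, $\{a_2\}$, $\{b_1\}$ or $\{b_2\}$,} \\
1 - 1/p & \text{if $I$ is $\{u\}$ or an edge,} \\
1 - 2/p & \text{if $I$ is $\{a_3\}$ or $\{b_3\}$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{first}
We have
\[
N_{U,H}(B) = 2B \sum_{\nn} \frac{\theta(\nn) G_B(\nn)}{\pr{\nn}}
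+ O \left( B L^3 \right).
\]
\end{lemma}

\begin{proof}
In Lemma~\ref{param}, fix $a,b,d,e,u$ satisfying \eqref{outer}. Put
$s = au\sqrt{e/B}$, $t = bu\sqrt{e/B}$ and $w = euv/B$. Then $st = de^2u^2/B$ and
$w(w + s^2 + t^2) = e^2u^2Q/B^2$, so \eqref{height} becomes
\[
s, t, |w| \leq 1, \qquad |w(w + s^2 + t^2)| \leq st .
\]
We may assume that $s,t \leq 1$, since otherwise there is no $v$ and
$G(s,t) = 0$. In particular $de^2u^2 \leq B$. The real numbers $v$ satisfying
\eqref{height} form at most two intervals, of total length $B G(s,t)/(eu)$.

The conditions \eqref{inner} amount to one condition for each prime
$p \mid abu$. If $p \mid u$, it is $p \nmid v$, because then $p$ divides neither
$Q$ nor $d$. Now suppose that $p \mid ab$ and $p \nmid u$, and let $p^j$ be the
exact power of $p$ dividing $d$. The condition is that $p^j \mid Q$, and also
$p^{j+1} \nmid Q$ if $p \mid e$. Since $p \nmid (a^2+b^2)u$, the prime $p$ cannot
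divide both factors of $Q$. So for $i \geq 1$, the indicator function $\chi_i(v)$
of $p^i \mid Q$ is the sum of the indicator functions of the two classes $0$ and
$-(a^2+b^2)u$ modulo $p^i$. The possibilities are listed below. The third column
counts the residue classes used, with $\Z$ itself counted as a class.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{case} & \text{indicator function} & \text{classes} & \text{mean value} \\
\hline
p \mid u & 1 - \mathbf{1}_{p \mid v} & 2 & 1 - 1/p \\
p \mid d,\ p \nmid e & \chi_j & 2 & 2p^{-j} \\
p \mid d,\ p \mid e & \chi_j - \chi_{j+1} & 4 & 2p^{-j}(1 - 1/p) \\
p \mid e,\ p \nmid du & 1 - \chi_1 & 3 & 1 - 2/p
\end{array}
\]
Let $\omega(n)$ be the number of primes dividing $n$. By the Chinese remainder
theorem, the indicator function of \eqref{inner} is a signed sum of at most
$2^{\omega(d)} 3^{\omega(eu)}$ indicator functions of residue classes. Its mean
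value is $2^{\omega(d)} \vartheta / d$, where
\[
\vartheta = \prod_{p \mid u \gcd(d,e)} \left( 1 - \frac1p \right)
\prod_{p \mid e,\ p \nmid du} \left( 1 - \frac2p \right).
\]
An interval of length $\ell$ contains $\ell/q + O(1)$ members of a class modulo
$q$. Hence the number of $v$ satisfying \eqref{inner} and \eqref{height} is
\begin{equation}
\label{count v}
B \, \frac{2^{\omega(d)} \vartheta}{deu} \, G(s,t)
+ O \left( 2^{\omega(d)} 3^{\omega(eu)} \right).
\end{equation}
Each pair $(d,e)$ comes from $2^{\omega(de)}$ pairs $(a,b)$. Since
$4^{\omega(d)}$ is at most the number of ways to write $d$ as an ordered product
of four factors, the error terms add up to
\[
\ll \sum_{e,u} 6^{\omega(eu)} \sum_{d \leq B/(eu)^2} 4^{\omega(d)}
\ll B L^3 \sum_{e,u} \frac{6^{\omega(eu)}}{(eu)^2} \ll B L^3 .
\]

In the main term, $2^{\omega(d)}$ counts the factorizations $d = d_1d_2$ with
$\gcd(d_1,d_2) = 1$. As $a$ and $b$ are coprime, the equation $ab = d_1d_2e$ is
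solved in exactly one way by
\[
a = a_1a_2a_3, \quad b = b_1b_2b_3, \quad
d_1 = a_1b_1, \quad d_2 = a_2b_2, \quad e = a_3b_3 .
\]
The conditions $\gcd(a,b) = \gcd(d,u) = \gcd(d_1,d_2) = 1$ say precisely that any
two non-adjacent vertices of the tree are coprime. Equivalently, every $I_p(\nn)$
is empty, a single vertex or an edge. When this holds we have
$\vartheta = \theta(\nn)$, and when it fails we have $\theta(\nn) = 0$. Finally,
$deu = \pr{\nn}$ and $G(s,t) = G_B(\nn)$, so summing \eqref{count v} and doubling
gives the lemma.
\end{proof}

\subsection{Summation over $\nn$}

We now evaluate the sum in Lemma~\ref{first} without the weight $\theta$. The sum
over $a_1$ and $b_1$ is a Riemann sum for \eqref{omega infty}.

\begin{lemma}
\label{Riemann}
For $Y_0, Y_1 \geq 1$, we have
\[
\sum_{a_1, b_1 \geq 1} \frac{G(a_1/Y_0, b_1/Y_1)}{a_1 b_1}
= \frac{\omega_\infty}{4} + O \left( Y_0^{-1/8} + Y_1^{-1/8} \right).
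\]
\end{lemma}

\begin{proof}
If $f$ is a monic quadratic polynomial and $|f(w)| \leq \varepsilon$, then $w$ is
within $\varepsilon^{1/2}$ of a complex root of $f$. Thus
\begin{equation}
\label{sublevel}
\meas \{ w \in \R,\ |f(w)| \leq \varepsilon \} \leq 4 \varepsilon^{1/2}.
\end{equation}
In particular, the function $g(s,t) = G(s,t)/(st)$ satisfies
\begin{equation}
\label{size}
g(s,t) \ll (st)^{-1/2}.
\end{equation}
Let $\delta = 1/\min\{Y_0,Y_1\}$. For $(s,t) \in (0,1]^2$, put
$s' = \lceil sY_0 \rceil / Y_0$ and $t' = \lceil tY_1 \rceil / Y_1$, so that
$s' - s$ and $t' - t$ lie in $[0,\delta]$. The sum in the lemma is the integral
of $g(s',t')$ over $(0,1]^2$, and $\omega_\infty/4$ is the integral of $g(s,t)$.

Where $s' > 1$ or $t' > 1$, we have $g(s',t') = 0$ and
$\max\{s,t\} > 1 - \delta$. By \eqref{size}, this region contributes $O(\delta)$
to the difference of the two integrals. Elsewhere, passing from $(s,t)$ to
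$(s',t')$ changes $s^2 + t^2$ by at most $4\delta$ and $st$ by at most $2\delta$.
So any $w \in [-1,1]$ that is counted in exactly one of $G(s,t)$ and $G(s',t')$
satisfies $|w(w + s^2 + t^2) \pm st| \leq 6\delta$ for some choice of sign. By
\eqref{sublevel}, $G(s',t') - G(s,t) \ll \delta^{1/2}$. Since $G \leq 2$, it
follows that
\[
g(s',t') - g(s,t) \ll \frac{\delta^{1/2}}{st} + \frac{\delta}{(st)^2}
\ll \frac{\delta^{1/2}}{(st)^2}.
\]
By \eqref{size}, the same difference is also $\ll (st)^{-1/2}$. The geometric
mean of these two bounds, with weights $1/4$ and $3/4$, is
$\delta^{1/8} (st)^{-7/8}$, and its integral over $(0,1]^2$ is $O(\delta^{1/8})$.
\end{proof}

\begin{lemma}
\label{multiples}
Uniformly for $\kk \in \Z_{>0}^7$, we have
\[
\sum_{\substack{\nn \in \Z_{>0}^7 \\ \kk \mid \nn}} \frac{G_B(\nn)}{\pr{\nn}}
= \frac{1}{\pr{\kk}} \left( \frac{\omega_\infty}{8640} L^5
+ O \left( L^4 \log(2\pr{\kk}) \right) \right).
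\]
\end{lemma}

\begin{proof}
Put $K_i = M_i(\kk)$, so that $K_0K_1 \leq \pr{\kk}^4$, and let $\mathcal{V}$ be
as in Lemma~\ref{harmonic}. On replacing each $n_i$ by $k_in_i$, the left-hand
side becomes
\[
\frac{1}{\pr{\kk}} \sum_{\mathcal{V}} \frac{1}{a_2a_3b_2b_3u}
\sum_{a_1,b_1 \geq 1} \frac{G(a_1/Y_0, b_1/Y_1)}{a_1b_1},
\]
where $Y_0^2 = B/(K_0a_2^2a_3^3b_3u^2)$ and $Y_1^2 = B/(K_1b_2^2b_3^3a_3u^2)$.
Indeed, $\mathcal{V}$ is the set where $Y_0, Y_1 \geq 1$, and the inner sum
vanishes outside it. Lemmas~\ref{Riemann} and~\ref{harmonic} give the result,
provided that the error terms from Lemma~\ref{Riemann} contribute $O(L^4)$ to the
sum over $\mathcal{V}$. To see this, write $Y_0 = Z/a_2$ with $Z$ independent of
$a_2$. We have $\sum_{a_2 \leq Z} a_2^{-1} (a_2/Z)^{1/8} \ll 1$, and the other
four variables are at most $B$, so the terms $Y_0^{-1/8}$ contribute $O(L^4)$.
For $Y_1^{-1/8}$, sum first over $b_2$ instead.
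\end{proof}

\subsection{Conclusion}

The function $\theta$ defined by \eqref{theta} satisfies the hypotheses of
Lemma~\ref{convolution}. Insert $\theta(\nn) = \sum_{\kk \mid \nn} \lambda(\kk)$
in the finite sum of Lemma~\ref{first}, and apply Lemma~\ref{multiples} for each
$\kk$. Since $\log(2\pr{\kk}) \ll \pr{\kk}^{1/4}$, we obtain
\[
N_{U,H}(B) = \frac{\omega_\infty}{4320} \, B L^5
\sum_{\kk} \frac{\lambda(\kk)}{\pr{\kk}} + O \left( B L^4 \right).
\]
Lemma~\ref{convolution} expresses the series as an Euler product. With $x = 1/p$,
the empty set, the seven vertices and the six edges in \eqref{theta} give the
factor
\[
(1-x)^7 + x(1-x)^6(7 - 5x) + 6x^2(1-x)^6 = (1-x)^6 (1 + 6x + x^2),
\]
which is $(1 - 1/p)^6 \omega_p$ by \eqref{omega p}. In view of \eqref{constant}
and \eqref{alpha}, we have shown that $N_{U,H}(B) = c_{V,H} B L^5 + O(BL^4)$. As
$c_{V,H} > 0$, Theorem~\ref{main} follows. \qed

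\begin{thebibliography}{FMT89}

\bibitem[BB11]{BB}
R.~de~la Bret\`eche and T.~D. Browning.
Manin's conjecture for quartic del Pezzo surfaces with a conic fibration.
\emph{Duke Math. J.}, 160(1):1--69, 2011.

\bibitem[BD09]{BD}
T.~D. Browning and U.~Derenthal.
Manin's conjecture for a quartic del Pezzo surface with $\mathbf{A}_4$
singularity.
\emph{Ann. Inst. Fourier (Grenoble)}, 59(3):1231--1265, 2009.

\bibitem[BT98]{BT}
V.~V. Batyrev and Y.~Tschinkel.
Manin's conjecture for toric varieties.
\emph{J. Algebraic Geom.}, 7(1):15--53, 1998.

\bibitem[CLT02]{CLT}
A.~Chambert-Loir and Y.~Tschinkel.
On the distribution of points of bounded height on equivariant compactifications
of vector groups.
\emph{Invent. Math.}, 148(2):421--452, 2002.

\bibitem[Der07]{Der07}
U.~Derenthal.
On a constant arising in Manin's conjecture for del Pezzo surfaces.
\emph{Math. Res. Lett.}, 14(3):481--489, 2007.

\bibitem[Der09]{Der09}
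U.~Derenthal.
Counting integral points on universal torsors.
\emph{Int. Math. Res. Not. IMRN}, (14):2648--2699, 2009.

\bibitem[DJT08]{DJT}
U.~Derenthal, M.~Joyce, and Z.~Teitler.
The nef cone volume of generalized del Pezzo surfaces.
\emph{Algebra Number Theory}, 2(2):157--182, 2008.

\bibitem[DT07]{DT}
U.~Derenthal and Y.~Tschinkel.
Universal torsors over del Pezzo surfaces and rational points.
In \emph{Equidistribution in number theory, an introduction}, pages 169--196.
Springer, Dordrecht, 2007.

\bibitem[FMT89]{FMT}
J.~Franke, Y.~I. Manin, and Y.~Tschinkel.
Rational points of bounded height on Fano varieties.
\emph{Invent. Math.}, 95(2):421--435, 1989.

\bibitem[LB10a]{LB}
P.~Le~Boudec.
Manin's conjecture for a quartic del Pezzo surface with $\mathbf{A}_3$
singularity and four lines.
arXiv:1011.2470, 2010.

\bibitem[LB10b]{LB2}
P.~Le~Boudec.
Manin's conjecture for two quartic del Pezzo surfaces with $3\mathbf{A}_1$ and
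$\mathbf{A}_1 + \mathbf{A}_2$ singularity types.
arXiv:1006.0691v2, 2010.

\bibitem[Lou11]{Lou}
D.~Loughran.
Manin's conjecture for a singular quartic del Pezzo surface.
arXiv:1109.6253, 2011.

\bibitem[Pey95]{Peyre}
E.~Peyre.
Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\emph{Duke Math. J.}, 79(1):101--218, 1995.

\bibitem[Sal98]{Sal}
P.~Salberger.
Tamagawa measures on universal torsors and points of bounded height on Fano
varieties.
\emph{Ast\'erisque}, 251:91--258, 1998.

\end{thebibliography}

\end{document}
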